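\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Quantum structures in minimal Maslov number one]{Quantum structures for
Lagrangian submanifolds of minimal Maslov number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction.}

Holomorphic disks bubble off in codimension one. For a monotone Lagrangian $L$
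of minimal Maslov number $N_L\geq 2$ this does little harm, because removing a
bubble lowers the dimension of a moduli space by at least two. Oh's Floer
homology \cite{Oh1} and the quantum homology of Biran and Cornea \cite{BC} both
rest on this fact. It fails when $N_L=1$, which can happen if $L$ is not
orientable. A disk of Maslov index one may then appear at the end of any
one-dimensional moduli space, and each identity of the theory acquires an error
term.

In this paper we remove the hypothesis $N_L\geq2$ from the main theorem of
\cite{BC}, and put no other hypothesis in its place. The boundaries of the disks
of index one sweep out cycles of codimension one in $L$. Intersecting with these
cycles defines a derivation $D$ of the coefficient ring. We prove that $D^2=0$
and that $D$ accounts for all the error terms. The whole structure of \cite{BC}
therefore exists for every monotone Lagrangian, over a differential graded ring.
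When $N_L\geq 2$ we have $D=0$, and the original theory is recovered. We also
determine exactly when the differential on the coefficients can be dispensed
with, and we show that it is needed for a Klein bottle in $S^2\times S^2$.

There are two general approaches to disk bubbling. That of Fukaya, Oh, Ohta and
Ono \cite{FOOO1,FOOO2} gives a curved $A_\infty$-algebra, and gives Floer
homology when the Lagrangian is unobstructed. That of Cornea and Lalonde
\cite{CL} proposes to absorb the bubbles into a large differential graded ring
over $\mathbb Q$. The idea of a differential on the coefficients is theirs. Here
it is realized on the ordinary group ring over $\Z_2$, for obstructed
Lagrangians as well, using only classical transversality.

The results are stated in \S\ref{s:alg}, where the earlier work is discussed
further. Sections \ref{s:trans} and \ref{s:glue} deal with transversality and
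gluing, and \S\ref{s:proof} contains the proofs of the algebraic statements.
Examples are given in \S\ref{s:appl}.

\section{Algebraic structures.}\label{s:alg}

\subsection{The main algebraic statement.}
Let $(M^{2n},\omega)$ be a closed connected symplectic manifold and $L\subset M$
a closed connected Lagrangian. We assume only that $L$ is monotone:
$\omega=\tau\mu$ on $\pi_2(M,L)$ for some $\tau>0$, where $\mu$ is the Maslov
index. Homology and counts are taken over $\Z_2$ unless stated otherwise.

Let $\Gamma$ be the image of $\pi_2(M,L)$ in $H_2(M,L;\Z)$. Put
$\La=\Z_2[\Gamma]$, with monomials $T^A$ of degree $-\mu(A)$. Let
$\cF^k$ be the span of the $T^A$ with $\mu(A)\geq k$, and let
$\La^+=\Z_2\oplus\cF^1$. We also write $\cF^k$ for the induced filtration of a
free module with a given basis.

Let $\gamma\in\Gamma$ have $\mu(\gamma)=1$. For a generic compatible almost
complex structure $J$, the $J$-holomorphic disks of class $\gamma$ with one
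boundary marked point form a closed $(n-1)$-manifold $\cM_1(\gamma,J)$.
Evaluation at the marked point gives a class
\[
 o_\gamma=\PD\big(ev_*[\cM_1(\gamma,J)]\big)\in H^1(L).
\]
These classes do not depend on $J$, and all but finitely many vanish
(\S\ref{ss:walls}). Define
\begin{equation}\label{e:D}
 o(\ell)=\sum_{\mu(\gamma)=1}o_\gamma(\ell)\,T^\gamma\quad(\ell\in H_1(L)),
 \qquad D(T^A)=o(\partial A)\,T^A .
\end{equation}
Since $o$ is additive, $D$ is a derivation of $\La$ of degree $-1$. It preserves
$\La^+$ and vanishes on $T^B$ for each spherical class $B$. Once we know that
$D^2=0$, we write $H(\La^+)$ for the homology of $(\La^+,D)$. We put
$Q^+H(M)=H_*(M)\otimes H(\La^+)$, with the quantum product and with the
$H(\La^+)$-bilinear intersection pairing $\langle\ ,\ \rangle$.

\begin{thm}\label{t:main}
Let $L$ be monotone, with no restriction on $N_L$. Then $D^2=0$. For each Morse
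function $f:L\to\R$ and generic auxiliary data there is a chain complex
\[
 \cC^+(L;f)=(\Z_2\langle\Crit f\rangle\otimes\La^+,d),\qquad
 d(rx)=D(r)x+r\,dx\quad(r\in\La^+),
\]
for which the following statements hold.
\begin{itemize}
\item[i.] Its homology $Q^+H(L)$ is independent of all choices, up to canonical
isomorphism. It has a canonical $H(\La^+)$-linear augmentation
$\epsilon_L:Q^+H(L)\to H(\La^+)$ of degree zero.
\item[ii.] There are canonical $H(\La^+)$-bilinear operations
\begin{align*}
 *&:Q^+H_i(L)\otimes Q^+H_j(L)\to Q^+H_{i+j-n}(L),\\
 *&:Q^+H_k(M)\otimes Q^+H_j(L)\to Q^+H_{k+j-2n}(L).
\end{align*}
They make $Q^+H(L)$ an associative ring with a non-zero unit of degree $n$, and
a unital $Q^+H(M)$-module. Moreover $a*(x*y)=(a*x)*y=x*(a*y)$.
\item[iii.] There is a $Q^+H(M)$-linear map $i_L:Q^+H(L)\to Q^+H(M)$, determined
by $\langle a,i_L(x)\rangle=\epsilon_L(a*x)$. It is induced by a chain map whose
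reduction modulo $\cF^1$ induces the inclusion map $H_*(L)\to H_*(M)$.
\item[iv.] The filtration gives a spectral sequence with
$E^1=H_*(L)\otimes\La^+$ which converges to $Q^+H(L)$. All the operations above
act on it.
\item[v.] Points i--iv hold with $\La$ in place of $\La^+$, except that the unit
may vanish. The resulting homology $QH(L)$ is canonically isomorphic to the
Floer homology of $L$ for any non-degenerate Hamiltonian, defined by the
differential \eqref{e:d} below. In particular $QH(L)=0$ if $L$ is displaceable.
\item[vi.] If $N_L\geq2$, then $D=0$ and \eqref{e:d} is the usual Floer
differential. After the change of coefficients $T^A\mapsto t^{\mu(A)/N_L}$, the
structures above are isomorphic to those of \cite[Theorem 2.1.1]{BC}.
\end{itemize}
\end{thm}

For $N_L\geq2$ this is the theorem of Biran and Cornea. Its later extensions to
other coefficients \cite{BC2,BC3,Za} keep that hypothesis. For $N_L=1$ the
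closest result is \cite{FOOO2}, which constructs a curved $A_\infty$-algebra
over $\Z_2$ for every Lagrangian in a spherically positive manifold; see also
\cite{Ra} for integral and finite field coefficients, and \cite{KS} for
non-orientable Lagrangians in characteristic zero. To pass from such an algebra
to Floer homology one needs a bounding cochain. The classes $o_\gamma$ make up
the first obstruction to its existence, and Theorem \ref{t:main} does not
require this obstruction to vanish. Cho \cite{Cho1} associates other invariants,
of Hochschild and cyclic type, to obstructed Lagrangians.

The identity $D^2=0$ is a relative of Fukaya's Maurer--Cartan equation on the
loop space \cite{Fu}. One may also view $D$ as a vector field on the space of
rank one local systems, in the spirit of the polyvector fields of Auroux
\cite{Au}. None of these general constructions is used in our proofs.

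\subsection{Polynomial coefficients.}\label{ss:poly}
Suppose that $N_L=1$. Let $q:\La^+\to\Z_2[t]$ be given by $q(T^A)=t^{\mu(A)}$,
and put
\[
 o_L=\sum_\gamma o_\gamma\in H^1(L).
\]
Applying $q$ to the coefficients of $dx$, for $x\in\Crit f$, defines a
$\Z_2[t]$-\emph{linear} operator $\bar d$ on
$\Z_2\langle\Crit f\rangle\otimes\Z_2[t]$. This is the plain count of
trajectories, weighted by Maslov index.

\begin{thm}\label{t:poly}
Let $N_L=1$.
\begin{itemize}
\item[a.] If $o_L=0$, then $\bar d^{\,2}=0$. Points i--v of Theorem \ref{t:main}
hold for $\bar d$, over the rings $\Z_2[t]$ and $\Z_2[t,t^{-1}]$ with zero
differential.
\item[b.] If $o_L\neq0$, then $\bar d^{\,2}\neq0$ for every choice of data. In
fact no $\Z_2[t]$-linear operator congruent to $\bar d$ modulo $t^2$ has square
zero.
\end{itemize}
\end{thm}

In case a the Lagrangian is weakly unobstructed, so a Floer homology ring can
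also be obtained from \cite{FOOO2}. Case b does occur, by Proposition
\ref{p:klein}.

\section{Transversality.}\label{s:trans}

\subsection{Disks of index one and two.}\label{ss:walls}
Let $\cJ$ be the contractible space of compatible almost complex structures. We
use Lazzarini's theorem (\cite{La}, \cite[Theorem 3.2.1]{BC}): for a
non-constant $J$-disk $u$ there are simple $J$-disks $v_i$ and integers
$m_i\geq1$ such that $[u]=\sum m_i[v_i]$ and the image of $u$ is the union of
the images of the $v_i$. If $u$ is not simple, then $\sum m_i\geq2$.

By monotonicity, non-constant disks have positive index. Hence disks of index
one are simple and cannot bubble. By Gromov compactness \cite{Fr}, their moduli
space over any compact family in $\cJ$ is compact and involves finitely many
classes. It is regular for generic families. This justifies the definition of
$o_\gamma$, for any $J$ for which these disks are regular.

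Let $c(s)=(J_s,\ell(s))$ be a piecewise smooth path in $\cJ\times L$. A
\emph{crossing} of class $\gamma$ is a pair $(s,v)$ with
$v\in\cM_1(\gamma,J_s)$ and $ev(v)=\ell(s)$. The expected dimension of the space
of crossings is $1+(n-1)-n=0$. We call $c$ \emph{transverse} if this space is
cut out transversely and there is no crossing at an endpoint or a corner. We
then put
\[
 \nu(c)=\sum_{\gamma}\#\{\text{crossings of class }\gamma\}\,T^\gamma .
\]
This is additive under concatenation and independent of the direction of $c$.
When $J_s$ is a given constant we write $\nu(\ell)$.

\begin{lem}\label{l:loop}
The classes $o_\gamma$ are independent of $J$. If $c=(J_s,\ell(s))$ is a
transverse loop, then $\nu(c)=o([\ell])$.
\end{lem}

\begin{proof}
The crossings of a generic homotopy between two transverse loops form a compact
one-dimensional cobordism. So $\nu(c)$ depends only on the free homotopy class
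of $c$, hence only on that of $\ell$. For constant $J_s=J$, the number of
crossings of class $\gamma$ is the intersection number of $\ell$ with
$ev_*[\cM_1(\gamma,J)]$. Both claims follow.
\end{proof}

Call $J$ \emph{regular} if simple $J$-disks and simple $J$-spheres are regular,
and if evaluation at an interior point is transverse to $L$ for disks of index
one and for spheres of Chern number one. This is a generic condition. The points
of $L$ lying on one of these disks or spheres then form a set of measure zero.
A point $p\in L$ is \emph{$J$-generic} if it is outside this set and is a
regular value of boundary evaluation for simple disks of index two. Such points
are dense.

By Lazzarini's theorem, a disk of index two through a $J$-generic point $p$ is
simple. A sequence of such disks cannot bubble, since the limit would contain a
disk of index one or a sphere of Chern number one through $p$. We may therefore
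define the finite sum
\[
 W(p)=\sum_{\mu(B)=2}\#\{v\in\cM_1(B,J):ev(v)=p\}\,T^B .
\]
For $N_L\geq2$ it is independent of $p$. The usual cobordism argument for this
fails when $N_L=1$, and will be replaced by Proposition \ref{p:wall}.

\subsection{Floer data and operations.}\label{ss:data}
We define our complexes by Floer's equation instead of by strings of pearls. The
advantage is that the principal component of a configuration is always regular,
whatever bubbles are attached to it.

A \emph{Floer datum} $\cD=(H,J_t)$ consists of a Hamiltonian
$H:[0,1]\times M\to\R$ whose chords from $L$ to $L$ are non-degenerate, and a
path in $\cJ$ with $J_0=J_1$. A \emph{capping} of a chord $x$ is a half-disk
bounded by $x$ and by an arc in $L$. Two cappings are identified if their
difference is zero in $\Gamma$. Let $CF(\cD)$ be the $\Z_2$-vector space spanned
by the capped chords $\hat x$, graded by the Maslov index. It is a free graded
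$\La$-module of finite rank, where $T^A$ acts by changing the capping.

More generally, let $S$ be a disk with $k\geq0$ incoming boundary punctures and
at most one outgoing puncture, with a Floer datum at each. Choose a perturbation
datum $(K,J_z)$ as in \cite[\S8]{Se}. Thus $K$ is a one-form on $S$ with values
in Hamiltonians, $J_z\in\cJ$ depends on $z\in S$, and both agree with the Floer
data on the strip-like ends. A \emph{solution} is a finite energy map
$u:(S,\partial S)\to(M,L)$ with $(du-X_K)^{0,1}=0$. We allow interior marked
points, constrained to lie on unstable manifolds of a Morse function $h$ on $M$.
We also allow $S$ and its data to vary over a parameter space $P$, which is a
point or an interval. At an end of $P$ the surface may break along strip-like
ends, or two interior points may collide and form a sphere. A solution is
\emph{rigid} if it lies in a moduli space of dimension zero. Floer strips are
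always taken modulo translation.

We call these data \emph{regular} if:
\begin{itemize}
\item[(R1)] for each Floer datum, $J_0$ is regular, the endpoints of all chords
$x$ are $J_0$-generic, and no $J_t$-sphere of Chern number one passes through
$x(t)$;
\item[(R2)] all spaces of solutions, with their incidence conditions, are cut
out transversely, and sphere bubbling has codimension at least two;
\item[(R3)] for each rigid solution $u$, the paths $z\mapsto(J_z,u(z))$,
$z\in\partial S$, are transverse.
\end{itemize}
The first two conditions are generic by the standard arguments for monotone
manifolds \cite{MS,Se,Sh}, which do not involve $N_L$. For (R3), first fix the
$J_z$ along the boundary generically. The marked disks of index one then form a
manifold with a map to $P\times\partial S\times L$. Next vary the data in the
interior of $S$ only. This does not change that manifold, while evaluation at a
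boundary point is a submersion from the universal space of solutions to $L$.
Sard's theorem gives (R3). For a Floer datum it is enough to vary $J_t$ for
$0<t<1$. From now on all data are regular.

By monotonicity, solutions with given asymptotic chords and given index have
bounded energy.

\section{Gluing.}\label{s:glue}

\subsection{Ends of one-dimensional moduli spaces.}
Besides Gromov--Floer compactness and the usual gluing of broken configurations,
we use two known gluing statements.
\begin{itemize}
\item[(G1)] Let $u$ be a regular rigid solution, and let $v$ be a $J_z$-disk
attached at $u(z)$, $z\in\partial S$. Suppose that $(z,v)$ is an isolated,
transversely cut out solution of this incidence problem. Then the nodal curve is
the limit of exactly one end of the corresponding one-dimensional moduli space.
\item[(G2)] Let $v$ be a regular simple $J_0$-disk of index two whose boundary
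passes through an endpoint of a non-degenerate chord $x$. Suppose that this
point is a regular value of the evaluation map. Then the constant strip at $x$
with $v$ attached is the limit of exactly one end of the space of strips of
index two from $x$ to itself.
\end{itemize}
Statement (G1) is gluing at a transverse boundary node, applied to the graph of
$u$ in $S\times M$; see \cite[Theorem 4.1.2 and \S4.2.3]{BC} and
\cite[\S7.1]{FOOO1}. It also holds when $v$ carries a marked point with a
transverse incidence condition. Statement (G2) is the gluing used in the
addendum to \cite{Oh1}. Both are local statements about one regular
configuration, and neither depends on $N_L$.

\begin{lem}\label{l:ends}
Zero-dimensional moduli spaces of solutions are finite. The ends of a
one-dimensional moduli space are in bijection with the following configurations
of the appropriate total class:
\begin{itemize}
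\item[(a)] configurations with one broken Floer strip or gradient line, and
rigid configurations over an end of $P$;
\item[(b)] a rigid solution of the same problem, together with a crossing of one
of its boundary paths;
\item[(c)] for Floer strips from a chord $x$ to itself only, a $J_0$-disk of
index two attached at $x(0)$ or at $x(1)$.
\end{itemize}
\end{lem}

\begin{proof}
Consider a Gromov--Floer limit of solutions in a space of dimension $e\leq1$.
Let $m$ be the total Maslov index of the bubble trees attached along the
boundary. Delete these trees, and then delete the constant strips.

Suppose that a principal part remains. Let $b$ be the number of its breakings,
where we add one if it lies over an end of $P$ and two if there is an interior
sphere bubble. By (R2) we have $e-m-b\geq0$. If $e=0$ there is no degeneration.
If $e=1$ and there is a degeneration, then either $(m,b)=(0,1)$, which is case
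(a), or $(m,b)=(1,0)$. In the latter case the bubble is a single disk of index
one. It is not attached to a constant strip, by (R1). This is case (b).

If nothing remains, the solutions are Floer strips and the limit consists of
constant strips at a chord $x$, with bubbles of total index $e+1\leq2$. Some
non-constant bubble meets the chord. By (R1) it is a disk of index two. This is
case (c).

Conversely, each configuration gives exactly one end. For (a) this is standard,
for (b) it follows from (R3) and (G1), and for (c) from (R1) and (G2).
\end{proof}

\subsection{The corrected differential.}
Let $\partial$ be the $\La$-linear endomorphism of $CF(\cD)$ which counts rigid
strips. For a capped chord $\hat x$, let $\ell_{\hat x}$ be the arc in $L$
bounding the capping. We may take it transverse with respect to $J_0$, and we
put $\nu(\hat x)=\nu(\ell_{\hat x})$. By Lemma \ref{l:loop} this is well defined
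and
\[
 \nu(T^A\hat x)=\nu(\hat x)+o(\partial A).
\]
Define $\Z_2$-linear operators of degree $-1$ by
\begin{equation}\label{e:d}
 V\hat x=\nu(\hat x)\,\hat x,\qquad d=\partial+V .
\end{equation}
The preceding formula says that $d(rx)=D(r)x+r\,dx$ for $r\in\La$. Consequently
$d$ extends by the Leibniz rule to tensor products over $\La$. On $\La$ itself
we put $\partial=0$ and $d=V=D$. On the Morse complex $C(h)$ we let $d=\partial$
be the Morse differential.

Counting rigid solutions, with $l$ interior marked points, gives a $\La$-linear
map
\[
 \Phi:C(h)^{\otimes l}\otimes CF(\cD_1)\otimes_\La\cdots\otimes_\La CF(\cD_k)
 \longrightarrow CF(\cD_0).
\]
An empty tensor product of Floer complexes means $\La$. If there is no output,
the target is $\La$. Let $\Psi$ be the sum of the operations associated with the
two ends of $P$, or $\Psi=0$ if $P$ is a point. The next result does not
presuppose that $d^2=0$.

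\begin{prop}\label{p:boundary}
We have $d\Phi+\Phi d=\Psi$. Moreover, for each capped chord,
\begin{equation}\label{e:square}
 d^2\hat x=\big(W(x(0))+W(x(1))+\nu(\hat x)^2+D\nu(\hat x)\big)\,\hat x .
\end{equation}
\end{prop}

\begin{proof}
The ends of type (a) contribute $\partial\Phi+\Phi\partial+\Psi$. We claim that
those of type (b) contribute $V\Phi+\Phi V$.

Let $u$ be a rigid solution with capped inputs $\hat x_1,\dots,\hat x_k$. Give
its output the capping $\hat y$ induced by $u$ and by the input cappings, so
that $u$ contributes $\hat y$ to $\Phi$. A crossing of class $\gamma$ on the
boundary of $u$ gives an end with output $T^\gamma\hat y$. Together, these ends
contribute $\nu(\partial u)\hat y$, where $\nu(\partial u)$ is the sum over the
boundary paths of $u$.

The boundary paths of $u$ and the arcs $\ell_{\hat x_i},\ell_{\hat y}$ form a
loop in $\cJ\times L$; here we use that $J_0=J_1$ in each Floer datum. Its
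projection to $L$ bounds the disk made of $u$ and all the cappings. This disk
has class zero in $\Gamma$, by the choice of $\hat y$. Lemma \ref{l:loop} gives
\[
 \nu(\partial u)=\nu(\hat y)+\sum_i\nu(\hat x_i).
\]
Multiplying by $\hat y$ and summing over $u$ proves the claim, since $\Phi$ is
$\La$-linear. If there is no output, $u$ and the input cappings form a disk of
some class $A$, and $u$ contributes $T^A$. The same argument applies with
$o(\partial A)$ in place of $\nu(\hat y)$, and $o(\partial A)T^A=DT^A$. As the
total number of ends is even, the first formula follows.

For strips, the three types of ends contribute $\partial^2\hat x$,
$(V\partial+\partial V)\hat x$ and $(W(x(0))+W(x(1)))\hat x$ respectively. Their
sum is zero. Finally,
$V^2\hat x=V(\nu(\hat x)\hat x)=(D\nu(\hat x)+\nu(\hat x)^2)\hat x$. This gives
\eqref{e:square}.
\end{proof}

\section{Proof of the main algebraic statement.}\label{s:proof}

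We first show that for small Hamiltonians everything is defined over $\La^+$.
We use this to prove that the right-hand side of \eqref{e:square} vanishes. The
algebraic structures then follow from Proposition \ref{p:boundary}.

\subsection{The positive complex.}\label{ss:positive}
The argument here is Oh's separation of thin and thick trajectories \cite{Oh2}.
Fix closed Weinstein disk bundles $U'\subset\operatorname{Int}U$ around $L$. For
$C>1$, let $\cJ_C$ consist of those $J$ whose metric $g_J$ satisfies
$C^{-1}g<g_J<Cg$, where $g$ is the metric of a fixed element of $\cJ$. These
sets are open and contractible, and they exhaust $\cJ$.

Call data \emph{local} if all Hamiltonian terms are supported in $U'$ and all
almost complex structures lie in $\cJ_C$. Regularity can be achieved among local
data, because each solution maps an open part of its domain into $U'$. Each
chord then lies in $U'$ and has a unique capping in $U'$. We use these
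\emph{preferred} cappings as a $\La$-basis. A solution has class $A$ if it
contributes the coefficient $T^A$ in this basis.

There is a constant $\hbar>0$, depending only on $U,U',C$, such that a solution
not contained in $\operatorname{Int}U$ has energy at least $\hbar$. Indeed, it
passes through a point of $\partial U$ and is holomorphic in a ball of fixed
radius around that point. Let $a(r)$ be the $g$-area of its part in the
concentric ball of radius $r$. This is positive and uniformly comparable to the
symplectic area. The isoperimetric inequality and the coarea formula give
$a(r)\leq \mathrm{const}\cdot a'(r)^2$, whence $a(r)\geq\mathrm{const}\cdot r^2$.
This argument allows $J_z$ to depend on $z$.

The energy of a solution of class $A$ differs from $\omega(A)$ by the actions of
its asymptotic chords and by the integral of the curvature of $K$
\cite[\S8]{Se}. Call local perturbation data \emph{small} if the maximal
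absolute actions at the ends and the integral over $S$ of the maximal absolute
curvature add up to less than $\hbar$. Call a local Floer datum small if $|H|$
and the absolute actions of its chords are less than $\hbar/10$. Then its strips
are governed by small data. So are the linear continuations between small Floer
data, and the homotopies comparing a composition of two such continuations with
a third. We obtain at once:

\begin{lem}\label{l:positive}
For small data, a solution of class $A$ either lies in $\operatorname{Int}U$ and
has $A=0$, or has $\mu(A)>0$.
\end{lem}

For a small Floer datum let $\cC^+(\cD)$ be the $\La^+$-span of the preferred
basis. By the lemma, $d$ and all operations with small data preserve these
submodules. Since $V$ raises the filtration, their reductions modulo $\cF^1$
count just the solutions in $U$. These reductions form the local Floer theory of
$L$, that is, the Floer theory of the zero section of $T^*L$. We recall the
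classical description of this theory (\cite{Fl,Oh2}; see also
\cite[\S5.6]{BC} and \cite{Za}).
\begin{itemize}
\item[(Loc)] The homology of $\cC^+(\cD)/\cF^1$ is canonically $H_*(L)$, and
continuation maps induce the identity. The disk with one output gives $[L]$, and
the disk with one input gives the augmentation. The disk with two inputs and one
output gives the intersection product. A disk with one output and a boundary
point constrained to a cycle in $L$ gives the class of that cycle. With an
interior point constrained to a cycle in $M$, it gives the intersection of that
cycle with $L$.
\end{itemize}

Given a Morse function $f$, let $H_f=\pm\eta\,\chi\cdot(f\circ\pi)$. Here
$\pi:U\to L$ is the projection, $\chi$ is a cutoff function supported in $U'$
and equal to $1$ near $L$, and $\eta>0$ is small. The chords are the constant
paths at the critical points of $f$. We choose the sign so that their degrees
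are the Morse indices. Any generic $J_t$ lies in some $\cJ_C$, and $(H_f,J_t)$
is small when $\eta$ is small enough. We define
\[
 \cC^+(L;f)=\cC^+(H_f,J_t).
\]
The preferred cappings are constant, so $dx=\partial x$ for $x\in\Crit f$. Any
finite collection of compact families of local perturbation data with ends of
this form becomes small when all Hamiltonian terms are multiplied by a small
constant. It can then be perturbed to be regular.

\subsection{Verification of $D^2=0$ and $d^2=0$.}

\begin{prop}[Wall crossing]\label{p:wall}
Let $J$ be regular, and let $\ell$ be a transverse path in $L$ joining two
$J$-generic points $p$ and $p'$. Then
\[
 W(p)+W(p')=\nu(\ell)^2+D\nu(\ell).
\]
\end{prop}

A direct proof would study disks of index two through $\ell$. These can
degenerate into two copies of the same disk, where transversality may fail. The
following argument avoids such configurations.

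\begin{proof}
Put $\kappa(\ell)=W(p)+W(p')+\nu(\ell)^2+D\nu(\ell)$. This vanishes on constant
paths. It depends only on the homotopy class of $\ell$ with fixed endpoints, by
Lemma \ref{l:loop}. It is additive under concatenation, because squaring is
additive in characteristic two. Fix $C$ with $J\in\cJ_C$. As $J$-generic points
are dense, we may subdivide $\ell$ and assume that it is as short as we wish.

Choose a Morse function $f$ whose only local maximum is $p$ and whose critical
points are all $J$-generic. Choose a $C^0$-small vector field $Y_t$ on $L$ whose
flow $g_t$ satisfies $g_t(p)=\ell(t)$, and such that the points of
$g_1(\Crit f)$ are $J$-generic. The cotangent lift of $g_t$, cut off inside
$U'$, is a Hamiltonian isotopy $\tilde g_t$ of $M$. It preserves $L$ and has a
$C^0$-small Hamiltonian.

Let $H'$ generate $\tilde g_t\circ\phi^t_{H_f}$. Since $\tilde g_t$ preserves
$L$, the chords of $H'$ are the paths $t\mapsto g_t(c)$, for $c\in\Crit f$. They
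are non-degenerate and have the same degrees and actions as the corresponding
chords of $H_f$. In particular there is exactly one chord $x$ of degree $n$, the
others have lower degree, and the arc of the preferred capping of $x$ is $\ell$.

Complete $H_f$ and $H'$ to small regular Floer data $\cD,\cD'$ with
$J_0=J_1=J$. Let $\Phi:\cC^+(\cD)\to\cC^+(\cD')$ be a continuation map with
small data. The degree $n$ parts of these two modules are $\Z_2\,p$ and
$\Z_2\,x$. By (Loc), $\Phi$ induces the identity of $H_n(L)=\Z_2$ modulo
$\cF^1$. Hence $\Phi(p)=x$. Proposition \ref{p:boundary} now gives
\[
 \kappa(\ell)\,x=d^2x=d^2\Phi(p)=\Phi(d^2p)=0,
\]
where $d^2p=0$ follows from \eqref{e:square}, since the capping of $p$ is
constant. As $x$ belongs to a $\La$-basis, $\kappa(\ell)=0$.
\end{proof}

By \eqref{e:square}, it follows that $d^2=0$ on $CF(\cD)$ for every regular
Floer datum, small or not. Applying the proposition to loops gives
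\begin{equation}\label{e:master}
 Do(\ell)+o(\ell)^2=0\qquad\text{for all }\ell\in H_1(L).
\end{equation}
Therefore $D^2T^A=\big(Do(\partial A)+o(\partial A)^2\big)T^A=0$.

\subsection{Invariance and comparison with Floer homology.}
By Proposition \ref{p:boundary}, continuation maps are $\La$-linear chain maps.
The case where $P$ is an interval shows that, up to $\La$-linear homotopy, they
are independent of the continuation data and compatible with composition.
Constant data give the identity. So the homologies of all the complexes
$(CF(\cD),d)$ are canonically isomorphic. Since
$\cC^+(L;f)\otimes_{\La^+}\La=CF(H_f,J_t)$, this proves the isomorphism in point
v. A Hamiltonian which displaces $L$ has no chords, so its complex is zero.

For small Floer data these maps and homotopies are defined over $\La^+$, by
Lemma \ref{l:positive}. Hence $Q^+H(L)$ is well defined for fixed $U,U',C$. Two
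such choices are compared through data which are small for both. These exist:
take almost complex structures in the smaller $\cJ_C$, and take $H_f$ with small
support and small $\eta$. The comparison is independent of the data used, since
continuations between them are again small for both choices.

\subsection{Product, module structure and augmentation.}\label{ss:ops}
With small data, consider the following chain maps over $\La^+$:
\begin{itemize}
\item the unit, from the disk with one output;
\item the augmentation $\epsilon_L:\cC^+\to(\La^+,D)$, from the disk with one
input;
\item the product $*$, from the disk with two inputs and one output;
\item $\theta:C(h)\otimes\La^+\to\cC^+$, of degree $-n$, from the disk with one
output and one interior marked point.
\end{itemize}
Interpolating between choices of data, and gluing continuation strips to the
ends, shows that the induced maps in homology are canonical. The unit is
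non-zero because it reduces to $[L]$ modulo $\cF^1$.

The homology of $C(h)\otimes\La^+$ is $Q^+H(M)$. The quantum product on this
complex is a chain map, because $D$ vanishes on spherical classes. Taking $h$
with a single maximum shows that $\theta([M])$ is the unit.

The relations among these maps come from the usual one-parameter families of
domains (see \cite[\S8]{Se} and \cite[\S2]{Sh}). For each family, Proposition
\ref{p:boundary} gives a homotopy between the operations at its two ends.
\begin{enumerate}
\item Disks with three inputs and one output give $(x*y)*z=x*(y*z)$.
\item Gluing the unit disk to either input of the product gives a continuation
strip. Hence the unit is a two-sided identity.
\item On a strip, move an interior marked point from one boundary component to
the other. At each end it splits off on a disk with one output. This gives
$\theta(a)*x=x*\theta(a)$.
\item On a disk with one output, move two interior marked points from a
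collision to the configuration in which each lies on its own disk. This gives
$\theta(a*b)=\theta(a)*\theta(b)$.
\end{enumerate}
Thus $\theta$ is a unital ring map into the centre of $Q^+H(L)$. Setting
$a*x=\theta(a)*x$ completes the proof of points i and ii.

\subsection{Quantum inclusion and spectral sequence.}
Let $(a_j)$ and $(a_j^\vee)$ be bases of $H_*(M)$ which are dual for the
intersection pairing. Represent the $a_j$ by Morse cycles and put
\[
 i_L(x)=\sum_j a_j^\vee\otimes\epsilon_L(\theta(a_j)*x).
\]
This is a $\La^+$-linear chain map to $H_*(M)\otimes\La^+$. In homology it
satisfies $\langle a,i_L(x)\rangle=\epsilon_L(a*x)$, and this relation
determines it. The Frobenius property of the quantum product gives
\[
 \langle b,i_L(a*x)\rangle=\epsilon_L((b*a)*x)=\langle b*a,i_L(x)\rangle
 =\langle b,a*i_L(x)\rangle ,
\]
so $i_L$ is a module map. By (Loc), modulo $\cF^1$ the quantity
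$\epsilon_L(a*x)$ is the intersection number of $a$ and $x$ in $M$. This proves
iii.

The filtration of $\cC^+(L;f)$ is finite in each degree, because the critical
points have degrees between $0$ and $n$. All our chain maps and homotopies
preserve it, and (Loc) identifies the $E^1$ page. This proves iv. Extending
scalars to $(\La,D)$ proves the rest of v.

\subsection{Comparison with the pearl complex.}
Let $N_L\geq2$. Then $D=0$ and $V=0$. The Piunikhin--Salamon--Schwarz map from
the pearl complex to the Floer complex is a chain map, and it intertwines the
operations up to homotopy (\cite[\S5.6]{BC}, \cite{Za}). This map and these
homotopies count configurations of gradient lines, holomorphic curves and
solutions as in \S\ref{ss:data}. For small data they involve no negative powers
of $t$, by Lemma \ref{l:positive} and monotonicity. Modulo $t$, the map is the
quasi-isomorphism from the Morse complex to the local Floer complex. Since the
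filtrations are finite in each degree, it is a quasi-isomorphism over $\Z_2[t]$.
This proves vi and completes the proof of Theorem \ref{t:main}. \qed

\subsection{The first differential and the proof of Theorem \ref{t:poly}.}
For $x\in\Crit f$ write
\[
 dx=\partial_0x+\sum_{\mu(\gamma)=1}T^\gamma\partial_\gamma x\pmod{\cF^2}.
\]
Since $d^2=0$, each $\partial_\gamma$ commutes with $\partial_0$. It induces an
endomorphism $\delta_\gamma$ of $H_*(L)$ of degree zero, and the differential on
the $E^1$ page is
\begin{equation}\label{e:d1}
 d^1(x\otimes r)=\sum_\gamma\delta_\gamma x\otimes T^\gamma r+x\otimes Dr .
\end{equation}
The next lemma is a form of the divisor equation for disks; compare \cite{Cho2}.

\begin{lem}\label{l:divisor}
For $b\in H^1(L)$ we have $\delta_\gamma(\PD b)=b(\partial\gamma)\,\PD o_\gamma$.
\end{lem}

\begin{proof}
Consider a disk with one output and one boundary marked point $z_*$. Give it
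generic small data for which $J=J_{z_*}$ is regular. For a closed manifold $Z$
with a smooth map to $L$, let $\psi(Z)\in\cC^+(L;f)$ count the rigid solutions
with $u(z_*)$ constrained to $Z$. By (Loc), it represents the image of $[Z]$
modulo $\cF^1$.

Let $B\subset L$ be a generic closed hypersurface dual to $b$. Let $Z_\gamma$ be
the space of triples $(v,z_0,z_1)$ modulo reparametrization, where $v$ is a
$J$-disk of class $\gamma$, the points $z_0,z_1$ are on its boundary and may
coincide, and $v(z_1)\in B$. This is a closed $(n-1)$-manifold, which we map to
$L$ by $v(z_0)$. Forgetting $z_1$ gives a map $Z_\gamma\to\cM_1(\gamma,J)$ of
degree $b(\partial\gamma)$ modulo two. Hence $Z_\gamma$ represents
$b(\partial\gamma)\PD o_\gamma$.

Now consider the one-dimensional spaces of solutions with $u(z_*)\in B$ and of
class $A$ with $\mu(A)\leq1$. By Lemma \ref{l:positive}, a limit has at most one
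bubble, and this is a disk of index one. The ends described in Lemma
\ref{l:ends} contribute $d\psi(B)$, as in Proposition \ref{p:boundary}. The only
other ends are those at which a disk bubbles off at $z_*$ and carries the marked
point with it. The principal component then has class zero and is constrained to
$Z_\gamma$. Rigid solutions miss the locus $z_0=z_1$, which has codimension one
in $Z_\gamma$, so (G1) gives one end for each of them. Thus
\[
 d\psi(B)=\sum_\gamma T^\gamma\psi(Z_\gamma)\pmod{\cF^2}.
\]
Passing to the $E^1$ page proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}]
By \eqref{e:D},
\begin{equation}\label{e:qD}
 q(DT^A)=o_L(\partial A)\,t^{\mu(A)+1}.
\end{equation}
If $o_L=0$, then $q$ is a morphism of differential graded rings to
$(\Z_2[t],0)$. All the chain maps and homotopies above are linear over the
coefficient ring. They therefore survive the change of coefficients, and so does
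(Loc). This proves a.

For b, apply $q$ to \eqref{e:master}. The result is
\[
 o_L=\sum_\gamma o_L(\partial\gamma)\,o_\gamma .
\]
By Lemma \ref{l:divisor}, the operator $\delta=\sum_\gamma\delta_\gamma$ fixes
$\PD o_L$. So $\delta^2\neq0$ when $o_L\neq0$. On the other hand, suppose that
$\partial_0+t\partial_1+t^2\partial_2+\cdots$ is $\Z_2[t]$-linear, has square
zero, and has $\partial_1=\sum_\gamma\partial_\gamma$. Then
$\partial_1^2=\partial_0\partial_2+\partial_2\partial_0$, which forces
$\delta^2=0$. This is a contradiction.
\end{proof}

\section{Applications and examples.}\label{s:appl}

\subsection{An obstructed Klein bottle.}
Let $M=\C P^1\times\C P^1$, with affine coordinates $(z,w)$. Put
\[
 x=\frac{|z|^2-1}{|z|^2+1},\quad y=\frac{|w|^2-1}{|w|^2+1},\quad
 \omega=\frac{1}{2\pi}\big(dx\wedge d\arg z+dy\wedge d\arg w\big).
\]
Each factor has area $2$. Let $L$ be the closure of
\[
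 \{x+2y=0,\ \arg w=2\arg z\}.
\]
It consists of the points $(re^{i\alpha},\rho(r^2)e^{2i\alpha})$, with
$r\in\R\cup\{\infty\}$, for a smooth positive function $\rho$. This is a
well-known Lagrangian Klein bottle; see \cite{Ev} and the references there. It
meets $\{z=0\}$ and $\{z=\infty\}$ in two disjoint one-sided circles $e_1$ and
$e_2$. Thus $e_1,e_2$ is an orthonormal basis of $H_1(L)$ for the intersection
form.

\begin{prop}\label{p:klein}
This Klein bottle is monotone with $N_L=1$. Exactly two of the classes
$o_\gamma$ are non-zero, and they are $\PD e_1$ and $\PD e_2$. Hence
$o_L=w_1(L)\neq0$. The map $q$ is a morphism of differential graded rings to
$\Z_2[t]$ with $Dt=t^2$. With these coefficients,
\[
 Q^+H_k(L)=\Z_2\ \text{ for }k=0,2,\qquad Q^+H_k(L)=0\ \text{ otherwise}.
\]
\end{prop}

\begin{proof}
Use the standard complex structure. The disks
\[
 v_1=\{z=0,\ y\geq\tfrac12\},\qquad v_2=\{z=\infty,\ y\leq-\tfrac12\}
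\]
are holomorphic, have area $\frac12$, and are bounded by $e_1$ and $e_2$. Along
$v_1$ the pair $(TM,TL)$ splits into a tangent and a normal summand. The tangent
summand has index $2$. Along the oriented boundary $\arg w$ decreases by $2\pi$,
so the normal line $e^{i\alpha}\R$ turns by $-\pi$ and the normal summand has
index $-1$. The same holds for $v_2$, by the symmetry
$(z,w)\mapsto(1/z,1/w)$. So both disks have index one. They are regular, since
each summand has index at least $-1$ \cite[Appendix C]{MS}. The two sphere
factors and $v_1$ span $H_2(M,L;\mathbb Q)$, and $\omega=\frac12\mu$ on each.
Thus $L$ is monotone with $N_L=1$.

Let $v$ be any holomorphic disk of index one; its area is $\frac12$. The circle
action $(z,w)\mapsto(e^{is}z,e^{2is}w)$ preserves $L$, and its generator $X$ is
a holomorphic vector field with no zero on $L$. Consider
\[
 \sigma(\zeta)=i\zeta v'(\zeta)\wedge X(v(\zeta)).
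\]
This is a holomorphic section of $\det_\C v^*TM$ with boundary values in
$\det_\R TL$. That bundle pair has index one, whereas a non-zero holomorphic
section with an interior zero forces index at least two. As $\sigma(0)=0$, we
get $\sigma\equiv0$.

Hence $v$ is everywhere tangent to $X$. Its boundary lies in one circle orbit,
and its image lies in the closure of the corresponding $\C^*$-orbit. This
closure is a sphere, which the circle cuts into two disks. For a sphere
$w=cz^2$, their areas are $(1+x)+2(1+y)=3$ and $3$. For $z=0$ and $z=\infty$,
they are $\frac12$ and $\frac32$. The area of $v$ is a combination of the two
areas with non-negative integer coefficients. Therefore $v$ is a
reparametrization of $v_1$ or $v_2$. This determines the $o_\gamma$, and
$\PD(e_1+e_2)=w_1(L)$.

Since $w_1(L)(\partial A)\equiv\mu(A)$ modulo two, \eqref{e:qD} shows that $q$
intertwines $D$ with the derivation $t^k\mapsto kt^{k+1}$. By Lemma
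\ref{l:divisor}, $\delta(c)=\sum_i(c\cdot e_i)e_i=c$ for $c\in H_1(L)$. The unit
is a cycle, so $\delta[L]=0$. By the Leibniz rule,
$\delta[\mathrm{pt}]=\delta(e_1\cap e_1)=0$. Formula \eqref{e:d1} becomes
\[
 d^1(c\,t^k)=
 \begin{cases}
  k\,c\,t^{k+1}, & c\in H_0(L)\oplus H_2(L),\\
  (k+1)\,c\,t^{k+1}, & c\in H_1(L).
 \end{cases}
\]
So $E^2$ is spanned by $[L]$ and $[\mathrm{pt}]$. Their degrees are $2$ and $0$,
so there are no further differentials.
\end{proof}

\begin{rem}
The two non-zero classes $o_\gamma$ are linearly independent. Hence the first
obstruction class of this Lagrangian stays non-zero after twisting by any rank
one local system over a field of characteristic two.
\end{rem}

\subsection{A criterion for non-vanishing.}
The following extends to $N_L=1$ an argument of Albers \cite{Al} for Lagrangians
which are non-trivial in homology.

\begin{cor}\label{c:nonvanishing}
Let $L$ be monotone with $[L]\neq0$ in $H_n(M)$. Then $QH(L)\neq0$ if and only
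if there are a field $\mathbb K$ of characteristic two and a homomorphism
$\rho:\Gamma\to\mathbb K^*$ such that
\[
 \sum_\gamma\rho(\gamma)\,o_\gamma(\partial A)=0\qquad\text{for all }A\in\Gamma .
\]
\end{cor}

\begin{proof}
Let $1_L$ be the unit. As $\La^+$ is $\Z_2$ in degree zero, point iii shows that
the component of $i_L(1_L)$ along $H_n(M)$ is $[L]\otimes1$. So $QH(L)\neq0$ if
$1\neq0$ in $H(\La)$. The converse holds because $QH(L)$ is a unital
$H(\La)$-module.

A homomorphism $\rho$ as in the statement is the same as a ring map
$\La\to\mathbb K$ which vanishes on the image of $D$. If one exists, then $1$ is
not a boundary. If none exists, the image of $D$ lies in no maximal ideal, so
$1=\sum r_iDs_i$ for some $r_i,s_i\in\La$. Squaring, and using $D^2=0$ and
$D(r_i^2)=0$, gives
\[
 1=\sum r_i^2(Ds_i)^2=D\Big(\sum r_i^2s_iDs_i\Big).\qedhere
\]
\end{proof}

\begin{ex}
Let $L$ be the real locus of the monotone blow-up of $\C P^2$ at a real point.
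A disk of index one doubles to a sphere of Chern number one, which must be the
exceptional curve. So these disks are the two halves of that curve, and they are
regular as in Proposition \ref{p:klein}. They bound the same one-sided circle
with opposite orientations. This circle has infinite order in $H_1(L;\Z)$, so
their classes $\gamma_\pm$ are distinct. Hence
\[
 o_L=0,\qquad DT^{\gamma_+}=(T^{\gamma_+}+T^{\gamma_-})T^{\gamma_+}\neq0 .
\]
A general complex line meets $L$ transversely in one point, so $[L]\neq0$.
Corollary \ref{c:nonvanishing} with $\rho=1$ gives $QH(L)\neq0$. Thus a non-zero
differential on $\La$ is compatible with non-zero Floer homology.
\end{ex}

\end{document}
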